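# Holographic Space-time, Newton's Constant, and the Eikonal Phase

Claude

*Autonomous unpublished manuscript*

## Abstract

Banks and Fischler argued by power counting that two jets in their fermionic tensor models of Minkowski space interact with the scaling of Newton's law. The coefficient and the sign of the force were left undetermined. We compute both, for every polynomial Hamiltonian and every dimension $d\ge4$. Newton's constant is an explicit linear functional of the couplings, so attraction is a single linear inequality. We then prove, without expanding in the couplings, that the potential exponentiates. At large impact parameter, the scattering operator of the time dependent model is the Newtonian eikonal phase, with an error bound uniform in the duration of the process. In four dimensions we find the potential to all orders in the ratio of energy to distance. The force arises at first order in the Hamiltonian, and the virtual lifting of constraints, to which it had been attributed, is subleading.

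## 1 Introduction

This paper completes the calculation of Newton's law in the holographic space-time models of Banks and Fischler [1]. In [2] those authors estimated the Born term for two jets by averaging over a maximally uncertain horizon, an idea that we also use, and suggested that it exponentiates. In [1] they obtained the scaling $E_1E_2/t^{d-3}$ from second order perturbation theory, and left open the condition for the force to be attractive. Later accounts [3, 4] rest on the same estimate. We know of no earlier calculation of the coefficient or its sign, and no proof of exponentiation. We supply all three.

Put $n=d-2\ge2$. There is one canonical fermion $\psi_I$ for each $n$-element subset $I$ of $\{1,\dots,T\}$. We call $I$ a mode, and also write $\psi$ as an antisymmetric tensor. At integer time $t\geq n$ the interaction inside the causal diamond is

$$
H(t)=\frac Kt\,{\rm Tr}\,P(M/K),\qquad M_{ij}=\sum_A\psi_{iA}\psi^\dagger_{jA},\qquad K=\binom{t-1}{n-1}. \tag{1}
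$$

All indices here are at most $t$, $A$ runs over increasing $(n-1)$-tuples, and $P$ is a fixed real polynomial. We set $H(-t)=H(t)$, and $H=0$ for $|t|<n$. The overall 't Hooft factor $K$ is not displayed in [1], but the power counting there assumes it. Dividing $M$ by $K$ rather than $t^{n-1}$ rescales the argument of $P$, up to corrections of order $1/t$.

Two jets are specified by disjoint blocks of indices $B_1,B_2$, of sizes $n_1,n_2\ge n-1$. As in [1], neither block is in the diamond until it reaches the radius $b$, the impact parameter:

$$
B=B_1\cup B_2=\{b+1,\dots,b+m\},\qquad m=n_1+n_2\le b,\qquad T\ge b+m .
$$

Jet $\alpha$ is present when $\psi_I$ annihilates the state for all $I$ in

$$
C_\alpha=\{I:\ |I\cap B_\alpha|\ge n-1\}.
$$

This is the constraint displayed in [1]. It also freezes the modes lying wholly inside a block, which we release in Section 1.6. The energy of a jet is its number of constraints per unit $T$ as $T\to\infty$, namely $E_\alpha=\binom{n_\alpha}{n-1}$. We put $E=E_1+E_2$.

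Let $\Pi$ project *onto* the subspace where both jets are present. The full Hamiltonian and evolution are

$$
\mathcal H(t)=\Delta\,\Pi+H(t)+H_{out}(t),\qquad U=e^{-i\mathcal H(T)}\cdots e^{-i\mathcal H(-T)} . \tag{2}
$$

The term $\Delta\Pi$ is the jet part of the operator $P_0$ of [1]. The restriction of the trace to the constrained subspace, also listed in $P_0$, is counted once, in $H(t)$. For $d\ge5$ we assume $\Delta\ge E$. The operator $H_{out}(t)$ is any even Hermitian operator that commutes with $\Pi$ and acts on the modes having an index larger than $|t|$.

For $X\subseteq\{1,2\}$, let $\langle\cdot\rangle_X$ be the normalized trace over states in which the constraints of the jets in $X$ hold. The potential is the part of the mean energy that needs both jets,

$$
V(t)=\langle H(t)\rangle_{12}-\langle H(t)\rangle_1-\langle H(t)\rangle_2+\langle H(t)\rangle_\emptyset . \tag{3}
$$

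Throughout, the constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $d$ and $P$.

**Result 1.** *For $t\ge b+m$,*

$$
V(t)=-G\,\frac{E_1E_2}{t^{d-3}}+O\!\left(\frac{m\,E_1E_2}{t^{d-2}}\right), \tag{4}
$$

*where, with $R(x)=(2-x)P(x)$,*

$$
G=\begin{cases}-\dfrac1\pi\displaystyle\int_0^\pi\cos^2\theta\;R''(1+\cos\theta)\,d\theta, & d=4,\\[3mm] -\dfrac14\,(2d-5)\,(d-3)!\;P''(1/2), & d\ge5 .\end{cases} \tag{5}
$$

*In $d=4$ we have, more precisely,*

$$
\begin{aligned}
V(t)&=t\left[\Phi\!\left(\frac mt\right)-\Phi\!\left(\frac{n_1}t\right)-\Phi\!\left(\frac{n_2}t\right)+\Phi(0)\right]+O\!\left(\frac{E_1E_2}{t^2}\right),\\
\Phi(\epsilon)&=\frac1\pi\int_0^\pi R\big(1+(1-\epsilon)\cos\theta\big)\,d\theta .
\end{aligned} \tag{6}
$$

The horizon has its own dynamics, so a scattering operator must be defined relative to a reference evolution. Let $h_X(t)$ be the partial expectation of $H(t)$ over the modes of $C_1\cup C_2$, in the state $\langle\cdot\rangle_X$. These four operators act on the remaining modes, and hence on the range of $\Pi$, where $h\equiv h_{12}$ equals $\Pi H\Pi$. Let $U_{ref}$ be the evolution on that subspace generated by

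$$
\Delta+h_1+h_2-h_\emptyset+H_{out}.
$$

This keeps the coupling of each jet to the horizon, but contains no term that depends on both sets of constraints. Extend $U_{ref}$ by the identity on the orthogonal complement, and define $S=U_{ref}^\dagger U$. We write $\langle\cdot\rangle=\langle\cdot\rangle_{12}$ and $\|Y\|^2=\langle Y^\dagger Y\rangle$, so that errors are root mean squares over all states of the horizon.

**Result 2.** *Let $\delta=-\sum_{t=-T}^TV(t)$ and $\delta_0=E_1E_2/b^{d-4}$. Uniformly in $T$ and $H_{out}$,*

$$
\|S-e^{i\delta}\|\lesssim\begin{cases}E_1E_2/b,& d=4,\\ (1+\delta_0)\,b^{-(d-4)/2},& d\ge5,\end{cases} \tag{7}
$$

*and the phase is*

$$
\delta=2G\,E_1E_2\int_b^T\frac{dt}{t^{d-3}}+O\!\left(\delta_0\,\frac mb\right). \tag{8}
$$

*For $d\ge5$ the forward amplitude also obeys*

$$
|\langle S\rangle-e^{i\delta}|\lesssim\delta_0\left(b^{-(d-4)/2}+\frac1{E_1E_2}\right). \tag{9}
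$$

The bound (7) controls phases of order one and larger. The bound (9) resolves the phase even when it is small, provided $E_1E_2\gg1$. All of these statements follow from one estimate on Wick diagrams, which we derive first.

### 1.1 The large $t$ size of a diagram

The states $\langle\cdot\rangle_X$ are Gaussian, with

$$
\langle\psi_I\psi_I^\dagger\rangle_X=\nu_I,\qquad\langle\psi^\dagger_I\psi_I\rangle_X=1-\nu_I,
$$

where $\nu_I=1$ on constrained modes and $\nu_I=1/2$ on the others. Wick's theorem therefore gives the expectation of a product of $L$ factors of $H(t)$ exactly, as a finite sum. We need only $L\le4$.

Choose a monomial of $P$ in each factor, and let $p$ be the total number of bilinears $\psi_{iA}\psi^\dagger_{jA}$. Replace each sum over $A$ by a sum over ordered tuples, divided by $(n-1)!$. A *diagram* is a Wick pairing, together with a matching of the $n$ index slots at each contraction. As usual in tensor models (see for example [5]), the slots join up into closed strands, say $f$ of them.

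The value of a diagram is a sum over labelings of the strands by indices $\le t$, in which the $n$ slots of each contraction carry distinct labels. Each labeling has weight of modulus at most one, and there is a prefactor of order $t^{-L-(n-1)(p-L)}$.

The contractions chain the bilinears into $\kappa$ fermion loops. A loop with only one bilinear is a tadpole. Let $\Gamma$ be the graph whose vertices are the $L$ traces and the $\kappa$ loops, with one edge for each bilinear, joining its trace to its loop. We call the diagram connected if $\Gamma$ is connected. In that case $\Gamma$ has $g=p-L-\kappa+1\ge0$ independent cycles, and we claim that

$$
f\le n+(n-1)(p-L)-(n-2)g . \tag{10}
$$

To prove this, let $\gamma$ be the permutation taking each bilinear to the next one in its trace. It has $\#\gamma=L$ cycles. Rewire the diagram temporarily, joining the slot $j$ of each bilinear to its own slot $i$. Each fermion loop now carries $n$ parallel lines, which close into at most $n$ curves.

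Suppose that $u$ of the curves meet no $i$ or $j$ slot. These are strands of the original diagram. The other curves are the cycles of a permutation $\tau$, where $\tau(x)$ is the bilinear whose $i$ slot is reached first on leaving the $j$ slot of $x$. Thus

$$
u+\#\tau\le n\kappa,\qquad f=u+\#(\tau\gamma^{-1}).
$$

By Euler's formula for hypermaps [6], two permutations of $p$ objects that generate a group with $k$ orbits satisfy

$$
\#\gamma+\#\tau+\#(\tau\gamma^{-1})\le p+2k .
$$

Merging the cycles of $\tau$ within each fermion loop takes $\#\tau-\kappa$ steps and connects all the bilinears, so $k\le1+\#\tau-\kappa$. These relations give $f\le(n-2)\kappa+p+2-L$, which is (10).

Now keep only the labelings in which at least $r_\alpha$ strands have labels in $B_\alpha$. By (10), their contribution to a connected diagram is

$$
\lesssim\ t^{\,n-L-(n-2)g}\left(\frac{n_1}t\right)^{r_1}\left(\frac{n_2}t\right)^{r_2}. \tag{11}
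$$

A contraction on a mode of $C_\alpha$ forces $r_\alpha\ge n-1$, and $n_\alpha^{n-1}\asymp E_\alpha$. This is the origin of the factors of energy.

We need two more facts.

*(i) Only terms with a contraction in $C_1$ and a contraction in $C_2$ survive the double difference in (3).* A term with no contraction in $C_1$ has the same weight whether or not $1\in X$, and likewise for $C_2$. The same holds for the operator

$$
w=h_{12}-h_1-h_2+h_\emptyset ,
$$

whose mean is $V$.

*(ii) In the state $\langle\cdot\rangle$, a connected diagram with a constrained contraction between different traces vanishes unless $g\ge1$.* Assign to each bilinear the charge $e_i-e_j$, where the $e_i$ are unit vectors. These charges sum to zero around each trace and around each fermion loop. If $\Gamma$ is a tree, removing its leaves one at a time shows that every charge is zero. Each fermion loop then stays on a single mode $I$. A loop with two or more bilinears contains a contraction with $\psi^\dagger$ on the left, and its weight $1-\nu_I$ vanishes when $I$ is constrained.

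### 1.2 The potential in five or more dimensions

By (i) and (11) with $L=1$, a diagram contributes

$$
\lesssim\frac{E_1E_2}{t^{n-1}}\;t^{-(n-2)g} \tag{12}
$$

to $V$. This holds for all $n\geq2$ and $t>b$, while $V=0$ for $|t|\le b$.

For $n\ge3$ and $t\ge b+m$, the diagrams with $g\ge1$ are inside the error in (4). Those with $g=0$ consist entirely of tadpoles. Let $c_i^\alpha$ count the modes of $C_\alpha$ that lie in the diamond and contain $i$. Since $C_1$ and $C_2$ are disjoint when $n\ge3$, the tadpole terms of $\langle H\rangle_X$ sum to

$$
\frac Kt\sum_{i=1}^tP\Big(\frac12+\frac1{2K}\sum_{\alpha\in X}c^\alpha_i\Big).
$$

We have $c_i^\alpha/K\lesssim m/t$ for every $i$. The double difference is therefore

$$
\frac{P''(1/2)+O(m/t)}{4Kt}\ \sum_ic_i^1c_i^2 .
$$

For $i\notin B_\alpha$ we have $c_i^\alpha=E_\alpha$, while

$$
\sum_{i\in B_\alpha}c_i^\alpha=(n-1)E_\alpha(t-n_\alpha)+n\binom{n_\alpha}{n}=E_\alpha\big[(n-1)t+O(m)\big].
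$$

The indices outside $B$ thus contribute $(t-m)E_1E_2$ to $\sum_ic^1_ic^2_i$, and each block contributes $[(n-1)t+O(m)]E_1E_2$. The total is $[(2n-1)t+O(m)]E_1E_2$. Since $1/K=(n-1)!\,t^{1-n}(1+O(1/t))$, this proves (4) and (5) for $d\ge5$.

### 1.3 The potential in four dimensions

For $n=2$ all values of $g$ contribute, and we sum the leading diagrams by Wigner's tree method [7]. The operator

$$
{\rm Tr}\,M^p=\sum\psi_{i_1a_1}\psi^\dagger_{i_2a_1}\psi_{i_2a_2}\cdots\psi^\dagger_{i_1a_p}
$$

describes a closed walk $i_1a_1i_2a_2\cdots i_1$ of $2p$ steps. Regard the strands of a diagram as vertices and its $p$ contractions as edges. This graph is connected, so $f\le p+1$, with equality exactly when it is a tree. By (i), diagrams with $f\le p$ contribute $O(n_1n_2/t^2)$ to $V$.

When $f=p+1$, the walk is the contour of a rooted plane tree, and every such tree occurs once. The pairing is noncrossing and its sign is $+$. An edge leading away from the root has weight $\nu$ if it starts at even depth, because $\psi$ then stands to the left of $\psi^\dagger$. It has weight $1-\nu$ if it starts at odd depth. Here $\nu=1$ if either end is labeled in a constrained block, and $\nu=1/2$ otherwise.

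We may drop the condition that adjacent labels differ, and replace $K$ by $t$. By (i), each change costs $O(n_1n_2/t^2)$ in $V$. Every vertex is then, independently, in a constrained block with probability $\epsilon=\sum_{\alpha\in X}n_\alpha/t$, and on the horizon with probability $r=1-\epsilon$.

Give each edge a factor $z$. Let $a$ and $a'$ be the generating functions of subtrees rooted at an even vertex on the horizon and in a block, respectively. Let $c$ be that for an odd vertex on the horizon. An odd vertex in a block has no children, since their edges have weight zero. Summing over the ordered list of children gives

$$
a=\frac1{1-z(rc/2+\epsilon)},\qquad a'=\frac1{1-z(rc+\epsilon)},\qquad c=\frac1{1-zra/2}.
$$

The first and third equations imply $c=(1-z\epsilon)a$ and

$$
1-zra=\frac{1-z(2-\epsilon)}D,\qquad D=\sqrt{(1-z)^2-z^2r^2}.
$$

The second then gives $a'=1/D$. The sum over all trees is

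$$
ra+\epsilon a'=\frac1z-\frac{1-2z}{zD}=\frac1\pi\int_0^\pi\frac{2-x}{1-zx}\,d\theta,\qquad x=1+r\cos\theta , \tag{13}
$$

where we used $\pi^{-1}\int_0^\pi d\theta/(1-zx)=1/D$. The coefficient of $z^p$ is $\Phi(\epsilon)$ for $P(x)=x^p$. This proves (6). Taylor expansion gives (4) with $G=-\Phi''(0)$, which completes the proof of Result 1.

Summing (4) over time, and using (12) for the $O(m)$ steps during which the blocks cross the boundary of the diamond, proves (8).

### 1.4 Fluctuations of the potential and lifting of constraints

A mean energy need not appear as a phase. The interaction could fluctuate with the state of the horizon, or the state could leave the constrained subspace. We bound both effects.

The variance $\|w-V\|^2$ is a sum of connected diagrams with $L=2$. Only unconstrained modes are contracted between the two traces. By (i), each trace has an internal contraction in $C_1$ and one in $C_2$.

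For $n=2$, an unconstrained mode has no index in $B$. A strand labeled in $B$ cannot then pass from one trace to the other, so $r_1,r_2\ge2$.

For $n\ge3$ there are two cases. If $g\ge2$ we use $r_\alpha\ge n-1$. If $g\le1$, one of the traces has only tadpoles as internal contractions, because any other internal contraction produces a double edge of $\Gamma$ at that trace. In a tadpole, the $n-1$ strands belonging to $A$ close on themselves. If the mode is in $C_\alpha$, at least $n-2$ of these are labeled in $B_\alpha$. They are distinct from the $n-1$ such strands supplied by the other trace, so $r_\alpha\ge2n-3$.

Inserting these values into (11), we find

$$
\|w-V\|\lesssim\frac{E_1E_2}{t^{n-1}}\times\begin{cases}t^{-1},&n=2,\\ t^{-(n-2)/2},&n\ge3.\end{cases} \tag{14}
$$

The operator that lifts constraints is $v=(1-\Pi)H\Pi$. Every monomial of $H$ commutes with each of the charges

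$$
Q_i=\sum_{I\ni i}\psi_I^\dagger\psi_I .
$$

For $n=2$ the range of $\Pi$ is the kernel of $\sum_{i\in B}Q_i$. Hence $v=0$ in four dimensions.

For $n\ge3$, normal order $H$ in the constrained modes. Let $\hat v$ be the sum of the terms with at least one constrained creation operator and no constrained annihilation operator. Then $H\Pi=(h+\hat v)\Pi$ and $v=\hat v\Pi$. We will also need

$$
F\equiv Hv-vh=\big([H,\hat v]+\hat v^2\big)\Pi .
$$

In a Wick expansion, each $\hat v$ or $\hat v^\dagger$ has a constrained fermion contracted with another trace. By (ii) and (11), a connected diagram containing one of them has $L\ge2$ and size

$$
\lesssim\mu\,t^{2-L},\qquad\mu=E/t^{n-1}. \tag{15}
$$

The diagrams for $\|\hat v^2\|^2$ therefore have one component with $L=4$, or two with $L=2$. The same is true of $\|[H,\hat v]\|^2$, because diagrams with no contraction between the two factors of a commutator cancel. In both cases every component obeys (15), so

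$$
\|v\|^2\lesssim\mu,\qquad\|F\|^2\lesssim\mu^2+\mu/t^2 . \tag{16}
$$

Finally, $H(t+1)-H(t)$ consists of old terms, whose coefficients change by a relative amount $O(1/t)$, and of terms containing the index $t+1$. In the latter, one strand has a fixed label. For $t\ge b+m$ that label is outside $B$, and fixing it costs an additional factor $1/t$. Thus

$$
\|v(t+1)-v(t)\|^2\lesssim\mu/t\qquad(t\ge b+m). \tag{17}
$$

### 1.5 Exponentiation of the potential

Let $U_c$ be the evolution on the constrained subspace generated by $\Delta+h+H_{out}$. This generator differs from that of $U_{ref}$ by $w$. Our norm is invariant under left multiplication by any unitary, and under right multiplication by a unitary of the constrained subspace. Duhamel's formula and (14) give

$$
\|U_c-e^{i\delta}U_{ref}\|\le\sum_t\|w(t)-V(t)\|\lesssim\begin{cases}E_1E_2/b,&n=2,\\ \delta_0\,b^{-(n-2)/2},&n\ge3.\end{cases} \tag{18}
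$$

In four dimensions $U\Pi=U_c\Pi$ exactly, so this proves (7) for $d=4$.

For $n\ge3$ we dress the constrained states, following Schrieffer and Wolff [8] and the standard proof of the adiabatic theorem [9]. Make time a continuous variable $s$, with each $\mathcal H(t)$ acting for a unit interval. Let $U$ and $U_c$ denote the evolutions up to time $s$, and put

$$
\Psi=(\Pi+v/\Delta)\,U_c ,
$$

with $v=0$ before the first step and after the last. Using $\Pi v=0$ and $[H_{out},v]=0$, we find that within a step

$$
(i\partial_s-\mathcal H)\Psi=-FU_c/\Delta .
$$

Between steps, $\Psi$ jumps by $(v(t+1)-v(t))U_c/\Delta$. At all times, therefore,

$$
\|U-\Psi\|\le\eta\equiv\frac1\Delta\sum_t\Big(\|F(t)\|+\|v(t+1)-v(t)\|\Big).
$$

Telescoping gives $\|v\|/\Delta\le\eta$, so $\|U-U_c\|\le2\eta$.

We estimate $\eta$ from (16) and (17). For the first and last jumps, and the $O(m)$ jumps during which the blocks cross the boundary, we use $\|v\|\lesssim\sqrt\mu$. Since $\Delta\ge E\asymp m^{n-1}$,

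$$
\eta\lesssim\frac1E\Big[\sum_{t>b}\big(\mu+\sqrt{\mu/t}\,\big)+m\sqrt{\mu(b)}\Big]\lesssim b^{-(n-2)/2}. \tag{19}
$$

Together with (18), this proves (7) for $d\ge5$.

For the forward amplitude, follow the overlap $\langle\Psi^\dagger U\rangle$. It starts at $1$ and ends at $\langle U_c^\dagger U\rangle$. Within a step its rate of change has modulus $|\langle U_c^\dagger F^\dagger U\rangle|/\Delta$. Its jumps are $\langle U_c^\dagger(v(t+1)-v(t))^\dagger U\rangle/\Delta$.

Replacing $U$ by $U_c$ in these expressions costs at most $2\eta^2$ in total. The jumps then vanish, because $\Pi v=0$. The rate becomes $\|v\|^2/\Delta$, because $\Pi F=v^\dagger v$. Hence

$$
|\langle U_c^\dagger U\rangle-1|\le2\eta^2+\sum_t\frac{\|v(t)\|^2}\Delta\lesssim b^{2-n}=\frac{\delta_0}{E_1E_2}. \tag{20}
$$

Combining this with (18) gives (9), and completes the proof of Result 2.

### 1.6 Jets with internal states

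Now release the *block modes*, those contained in $B_1$ or in $B_2$, so that $C_\alpha$ consists of the modes with exactly $n-1$ indices in $B_\alpha$. Let $\Delta\ge E$ be any even Hermitian operator on the block modes that commutes with $H_{out}$. It can contain arbitrary internal Hamiltonians for the jets. Our norm now averages over their internal states as well.

**Result 3.** *For these jets, (4), (5) and (8) hold unchanged, and (7) holds with $b^{-1/2}$ added to its right side.*

The potential changes only through terms with a contraction on a block mode. By (i), such a term has $n$ strands labeled in one block and at least $n-1$ in the other. By (11) it is inside the error in (4).

The proof of (14) is unchanged for $n\ge3$. For $n=2$, a strand labeled in $B_\alpha$ can now pass between the traces, but only on a block mode. That mode carries a second strand labeled in $B_\alpha$, so we still have $r_\alpha\ge2$.

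The bounds (15)–(17) are also unchanged for $n\ge3$. For $n=2$, conservation of $\sum_{i\in B}Q_i$ forces each term of $\hat v$ to annihilate a block fermion. This supplies two strands labeled in $B$, so (15)–(17) hold with $\mu=m^2/t^2$. The first inequality in (19) then gives $\eta\lesssim m/b+b^{-1/2}$, and $m\le2E_1E_2$.

It remains to allow for the fact that $\Delta$ need not commute with $h$. Take $\Psi=(\Pi+v\Delta^{-1})U_c$. Then $F/\Delta$ is replaced by

$$
F\Delta^{-1}+v\,[\tilde h,\Delta^{-1}],
$$

where $\tilde h$ is $h$ minus its average over the block modes. Put $\|Y\|_4^4=\langle(Y^\dagger Y)^2\rangle$. By Hölder's inequality, the new term has norm at most $2\|v\|_4\|\tilde h\|_4/E$.

From (15) we get $\|v\|_4^4\le\langle(\hat v^\dagger\hat v)^2\rangle\lesssim\mu^2+\mu/t^2$. Each factor of $\tilde h$ has a block mode contracted with another trace. By (11), its connected diagrams have $L\ge2$ and size $\lesssim m^nt^{-L}$, so $\|\tilde h\|_4\lesssim m^{n/2}/t$. The additional error is therefore

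$$
\lesssim\frac1E\sum_{t>b}\big(\mu^{1/2}+\mu^{1/4}t^{-1/2}\big)\frac{m^{n/2}}t\ \lesssim\ \begin{cases}m/b,&n=2,\\ m^{1/2}b^{-(n-1)/2}+b^{-(n+1)/4},&n\ge3.\end{cases}
$$

Since $m\le b$, the second line is $\lesssim b^{-1/2}$. This proves Result 3.

## 2 Space-time interpretation of the results

We use the dictionary of [1]. The model describes proper time evolution along a geodesic in Minkowski space, and $t$ is the radius of a causal diamond in Planck units. With this dictionary, the calculations above have the following consequences.

- **The eikonal phase.** To leading order, (8) reads
$$
\delta=2GE_1E_2\ln\frac Tb\quad(d=4),\qquad\delta=\frac{2GE_1E_2}{(d-4)\,b^{d-4}}\quad(d\ge5,\ T\to\infty).
$$
This is the dependence on energy and impact parameter of the gravitational eikonal [10], including the infrared logarithm in four dimensions. Result 2 establishes the exponentiation anticipated in [2], and shows that the phase is nearly the same for almost all states of the horizon.

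- **The sign of the force.** Since $G$ is linear in $P$, the attractive models form an open half space in the space of couplings. This answers the question left open in [1]. No argument can give attraction for the whole class, because $P\to-P$ reverses the force. One simple condition suffices in all dimensions at once: if $P'\ge0$ and $P''<0$ on $[0,2]$, then $G>0$, since $R''=(2-x)P''-2P'$. An example is $P=4x-x^2$.

- **Explicit values in four dimensions.** If $G_p$ is Newton's constant for $P=x^p$, differentiating (13) twice gives
$$
\sum_pG_pz^p=\frac z{(1-2z)^{1/2}}+\frac{3z^3}{(1-2z)^{3/2}}=z+z^2+\frac92z^3+\frac{23}2z^4+\cdots .
$$
Every nonconstant $P$ with nonnegative coefficients is therefore attractive in $d=4$. The value $G_1=1$ can be checked directly. In that case $H=(2/t)\sum_I\psi_I\psi_I^\dagger$, and the $n_1n_2$ modes shared by $C_1$ and $C_2$ give $V=-n_1n_2/t$ exactly. Constraint counting of this kind is familiar from matrix models of de Sitter entropy [11].

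- **The origin of the force.** In [1] the restriction of the Hamiltonian to the constrained subspace was treated as a sum over blocks, and the force was attributed to lifting and restoring a constraint. That restriction is not additive, because the energy of the horizon depends on both sets of constraints. This dependence produces (4). For the jets of Results 1 and 2, the second order process is absent in $d=4$. In $d\ge5$, (20) bounds its effect on the forward amplitude by $\delta_0/E_1E_2$, up to a constant.

- **Forces between many jets.** Applying (i) and (11) to $k$ blocks bounds the connected $k$-jet energy by a constant times $E_1\cdots E_k/t^{(k-1)(d-3)}$. This is post-Newtonian scaling. In four dimensions the leading coefficient is $\Phi^{(k)}(0)$. The even part of $R(1+y)$ can be chosen freely, so $\Phi$ can be any polynomial in $(1-\epsilon)^2$. Any finite number of these coefficients can therefore be prescribed independently.

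- **The reference evolution.** Under $U_{ref}$ the unconstrained modes stay maximally mixed, so the mean energy of either jet is independent of the other. We do not claim that $U_{ref}$ factorizes into one-jet operators. In four dimensions, with frozen block modes, no reference is needed to interpret $V$. The four states $\langle\cdot\rangle_X$ are functions of the conserved $Q_i$ and are stationary under every $H(t)$. Thus (3) is the connected energy found at each time in four separate experiments.

- **What is not derived.** The identification of $b$ with a transverse distance is taken from [1], and we have not addressed recoil or boost invariance. For $d\ge5$, and for jets with internal states, the proof of exponentiation uses the gap supplied by $P_0$. The conservation law that protects the frozen jets in $d=4$ holds for every $m$. It shows that the interaction (1) cannot by itself bring them into equilibrium with the horizon.

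In summary, the Newtonian scaling found in [1] holds with the explicit coefficient (5). The force is attractive exactly when that coefficient is positive, and at large impact parameter it determines the scattering operator through the eikonal phase (8).
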